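# Sharp energy decay of nonlocal-in-time Moore–Gibson–Thompson equations with localized attenuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlocal Moore–Gibson–Thompson equations in media that attenuate sound only in a subregion. The attenuation has order $\beta\in(0,1]$ at high frequencies. Its coefficient is measurable and comparable to the power $\kappa\ge0$ of the distance to the interface. Under the geometric control condition, and for exponentially decaying memory kernels, we prove that the energy decays exponentially if and only if $\kappa\ge\beta$. For $\kappa<\beta$, the energy of regular solutions decays like $t^{-2/(\beta-\kappa)}$. This rate is optimal in every geometry of dimension $d\ge2$, up to a logarithm when $d=2$ and $\kappa=0$. Fractional and polynomially decaying kernels add one explicit term to the rate. The results include the wave equation with local Kelvin–Voigt damping, for which $\beta=1$.

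## 1. Introduction

Soft tissue absorbs ultrasound according to a power law, whereas water absorbs very little. To describe a medium containing both, we consider

$$
\tau(\mathfrak K*\psi_t)_{tt}+\psi_{tt}-\operatorname{div}\big(\gamma(x)\,\mathfrak K*\nabla\psi_t+\nabla\psi+\nu(x)\nabla\psi_t\big)=0\quad\text{in }\Omega\times(0,\infty).\tag{1.1}
$$

Here $\Omega\subset\mathbb R^d$, $d\ge2$, is smooth, bounded and connected. The speed of sound is normalized to one, $\tau$ is the relaxation time, and $\mathfrak K$ is the memory kernel. The damping parameters are

$$
\gamma(x)=\tau+\gamma_0a(x),\qquad \nu(x)=\nu_0a(x),
$$

where $a\ge0$ is the attenuation coefficient. We write $u=\psi+\tau\mathfrak K*\psi_t$ and impose

$$
\psi(0)=\psi_0,\qquad u_t(0)=u_1,\qquad \psi|_{\partial\Omega}=0.\tag{1.2}
$$

Wherever $a=0$, the function $u$ solves the undamped wave equation. For $\tau=0$, equation (1.1) is the wave equation with classical ($\gamma_0=0$) or nonlocal Kelvin–Voigt damping.

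### Related results for the MGT equation and for localized damping

Exponential stability of the local Moore–Gibson–Thompson (MGT) equation was proved in [16]; see [15] for a survey. Nonlocal versions were derived in [17] and analyzed in [22]. Meliani and Said-Houari [23] studied the long-term behavior of (1.1) with $a\equiv1$. They obtained exponential decay for exponentially tempered kernels and decay without a rate for a class of integrable kernels. Fractional kernels were left open there. Their Lyapunov functional uses the damping at every point of $\Omega$.

Once the damping is localized, the problem is delicate even for $\tau=\gamma_0=0$, because a strongly damped region also reflects waves.

- In one dimension, a jump in $a$ destroys exponential decay [19]. For $a(x)=x_+^\kappa$, the threshold is $\kappa=1$ (see [21] and its references), and the sharp rate below it is known [13].
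- In higher dimensions, exponential decay was proved by Liu and Rao [20] for damping near the whole boundary, and by Burq and Sun [7] under the geometric control condition of [3]. Both require $|\nabla a|\lesssim\sqrt a$, which for a power profile means $\kappa\ge2$.
- For piecewise smooth coefficients with a jump, Burq and Sun [8] obtained the energy decay rate $t^{-2}$ under a geometric control condition. They showed that it is optimal in a radially symmetric example, where it is attained by obliquely reflected waves.

Without geometric assumptions one has logarithmic decay [2]. For localized fractional Kelvin–Voigt damping there are one-dimensional results such as [1].

### Main contributions

We determine how the rate of decay depends on the kernel and on the vanishing order of $a$, in every dimension $d\ge2$. No regularity of $a$ is assumed. To our knowledge, the results are new already for classical Kelvin–Voigt damping, in three respects:

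1. The condition $\kappa\ge2$ is lowered to the necessary and sufficient condition $\kappa\ge1$.
2. The sharp rate is found for every $0<\kappa<1$.
3. Optimality is proved in every geometry, up to a logarithm in one case.

The upper bound uses semiclassical measures, following the strategy of [18, 7, 8]. The new ingredient is a division of symbols (Lemma 5.1). Modulo the Helmholtz operator, it replaces a test operator by one that only samples points lying deeper in the attenuating region. As a result, we need no parametrix at the interface and no separate treatment of rays that graze it. The lower bound comes from averaging over the Dirichlet eigenfunctions of the lossless region.

### Organization of the paper

Section 2 states the results, and Section 3 discusses the admissible kernels. Section 4 proves well-posedness. Section 5 contains the resolvent estimate, which Section 6 converts into energy decay. Section 7 proves optimality.

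### Notation

- $A\lesssim B$ means $A\le CB$ with $C$ independent of time, frequency and data. We write $A\asymp B$ if also $B\lesssim A$.
- $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the complex space $L^2(\Omega)$, and $H_0^1(\Omega)$ is normed by $\|\nabla\cdot\|$.
- A hat denotes the Laplace transform.
- $A=-\Delta:H_0^1\to H^{-1}$ and $B=a^{1/2}\nabla:H_0^1\to (L^2)^d$.

## 2. Main results

### 2.1. Well-posedness

**Assumption 1.**

- $(\mathcal A0)$ $\tau,\gamma_0,\nu_0\ge0$, $\gamma_0+\nu_0>0$, and $0\le a\in L^\infty(\Omega)$.
- $(\mathcal A1)$ $\mathfrak K\in L^1_{\rm loc}[0,\infty)$ and $\mathfrak K(t)=\int_{(0,\infty)}e^{-\lambda t}\,dm_{\mathfrak K}(\lambda)$ for a nonzero positive measure $m_{\mathfrak K}$.

We use the energy of [23], with its last term weighted by $a$:

$$
E[\psi](t)=\tfrac12\Big(\|u_t\|^2+\|\nabla u\|^2+\tau\gamma_0\|a^{1/2}\nabla(\mathfrak K*\psi_t)\|^2\Big).
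$$

**Theorem 2.1 (Well-posedness).** *Let Assumption 1 hold and $(\psi_0,u_1)\in H_0^1\times L^2$. There is a unique $\psi$ such that $\psi,u\in C_b([0,\infty);H_0^1)\cap C_b^1([0,\infty);L^2)$, $\psi(0)=\psi_0$, and*

$$
u_t(t)-u_1+\int_0^tAu\,dr+B^*B\big(\gamma_0\mathfrak K*(\psi-\psi_0)+\nu_0(\psi-\psi_0)\big)(t)=0\quad\text{in }H^{-1}\tag{2.1}
$$

*for all $t\ge0$. Moreover, $E[\psi](t)\le E[\psi](0)$.*

Equation (2.1) is (1.1) integrated in time. In the notation of [23], $u_1=\psi_1+\tau\psi_2^{\mathfrak K}$.

### 2.2. Asymptotic behavior

The kernel acts through

$$
\Phi(s)=s\,\frac{\gamma_0\hat{\mathfrak K}(s)+\nu_0}{1+\tau s\hat{\mathfrak K}(s)},\qquad P(s)=s^2+A+\Phi(s)B^*B .
$$

**Assumption 2.**

- $(\mathcal A2)$ A smooth compact hypersurface $\Gamma\subset\Omega$ without boundary splits $\Omega\setminus\Gamma$ into two nonempty open sets $\Omega_0,\Omega_1$ lying on opposite sides of $\Gamma$. For some $\kappa\ge0$,
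$$a=0\ \text{ in }\Omega_0,\qquad a(x)\asymp\operatorname{dist}(x,\Gamma)^\kappa\ \text{ in }\Omega_1 .$$
- $(\mathcal A3)$ For some $\beta\in(0,1]$, $\Ph\i(s)\asymp s^\beta$ for real $s\ge1$.

For the upper bounds we also assume the geometric control condition.

- (GCC) The set $\partial\Omega\cap\partial\Omega_0$ has no contact of infinite order with its tangent lines, and every generalized geodesic [24] issued from $\overline{\Omega_0}$ meets $\Omega_1$.

We call the data *regular* if $\psi_0\in H^2\cap H_0^1$, $u_1\in H_0^1$ and $u_1=0$ in $\Omega_1$. We then set $\mathcal N=\|\psi_0\|_{H^2}^2+\|u_1\|_{H^1}^2$.

**Theorem 2.2 (Energy decay).** *Let Assumptions 1–2 and (GCC) hold. Suppose that $\mathfrak K(t)=O(t^{-p})$ as $t\to\infty$, where $p>0$ is not an integer.*

*(i) If $\kappa\ge\beta$, then*
$$E[\psi](t)\lesssim(1+t)^{-2p}E[\psi](0).$$
*If in addition $\mathfrak K$ decays exponentially, then $E[\psi](t)\lesssim e^{-ct}E[\psi](0)$ for some $c>0$.*

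*(ii) If $\kappa<\beta$ and the data are regular, then*
$$E[\psi](t)\lesssim\Big((1+t)^{-2p}+(1+t)^{-2/(\beta-\kappa)}\Big)\mathcal N .$$

The next theorem needs no geometric condition. Put $\ell(t)=\log t$ if $(d,\kappa)=(2,0)$, and $\ell(t)=1$ otherwise.

**Theorem 2.3 (Optimality).** *Let Assumptions 1–2 hold with $\kappa<\beta$. There is $c>0$ such that, for every large $t$, some nonzero regular data satisfy*

$$
\sup_{r\ge t}E[\psi](r)\ge c\,E[\psi](0)\qquad\text{and}\qquad E[\psi](0)\ge c\,\big(t\,\ell(t)\big)^{-2/(\beta-\kappa)}\mathcal N .
$$

Both theorems reflect the following law at a fixed frequency.

**Theorem 2.4 (Resolvent estimate).** *Let Assumption 1 and $(\mathcal A2)$ hold.*

*(i) Under (GCC), for all $\omega\ge1$,*
$$
\omega\,\|P(i\omega)^{-1}\|_{L^2\to L^2}\lesssim\frac{|\Phi(i\omega)|}{\operatorname{Im}\Phi(i\omega)}\Big(1+\frac{|\Phi(i\omega)|}{\omega^{\kappa}}\Big).\tag{2.2}
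$$
*If $(\mathcal A3)$ holds, the right-hand side is comparable to $\omega^{\varrho}$, where $\varrho=\max\{\beta-\kappa,0\}$.*

*(ii) If $(\mathcal A3)$ holds and $\kappa<\beta$, then for large $\Lambda$ the interval $[\Lambda/2,\Lambda]$ contains an $\omega$ with*
$$\omega\|P(i\omega)^{-1}\|_{L^2\to L^2}\gtrsim\omega^{\beta-\kappa}/\ell(\omega).$$

We add some comments.

1. Under (GCC), finite-energy solutions have a uniform decay rate if and only if $\kappa\ge\beta$. For exponentially decaying kernels, $p$ is arbitrary, so the rate in Theorem 2.2(ii) is $t^{-2/(\beta-\kappa)}$.
2. Condition (GCC) holds automatically if $\overline{\Omega_0}\subset\Omega$. This covers a lossless cavity of any smooth shape.
3. Heuristically, $1+\Phi(i\omega)\omega^{-\kappa}$ is the complex stiffness one wavelength inside $\Omega_1$. If it is large, an obliquely incident wave is reflected and loses only the fraction $\omega^{\kappa-\beta}$ of its energy.
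4. For the classical Kelvin–Voigt string, the rate is $t^{-2(2-\kappa)/(1-\kappa)}$ [13]. In higher dimensions the threshold is the same, but the decay below it is slower.

## 3. Examples of covered kernels

**Lemma 3.1.** *Under Assumption 1, there are $\nu_*\ge0$ and a positive measure $m$ on $(0,\infty)$, not both zero, such that $\int(1+\lambda)^{-1}dm<\infty$ and*

$$
\Phi(s)=\nu_*s+\int\frac{s}{s+\lambda}\,dm(\lambda).\tag{3.1}
$$

*Moreover, $1\lesssim|\Phi(i\omega)|\lesssim\omega$ for $\omega\ge1$. Under $(\mathcal A3)$, we have $\operatorname{Im}\Phi(i\omega)\asymp|\Phi(i\omega)|\asymp\omega^\beta$ for $\omega\ge1$.*

*Proof.* If $\tau=0$, take $\nu_*=\nu_0$ and $m=\gamma_0m_{\mathfrak K}$.

If $\tau>0$, then $1+\tau s\hat{\mathfrak K}$ is a complete Bernstein function equal to $1$ at $s=0$. Its reciprocal is therefore a Stieltjes function [25, Theorem 7.3]. Thus there are $r_0\ge0$ and a positive measure $\sigma$ with $r_0+\sigma((0,\infty))=1$ such that

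$$
\frac1{1+\tau s\hat{\mathfrak K}}=r_0+\int\frac{\lambda\,d\sigma}{s+\lambda},\qquad\text{and hence}\qquad\frac{\tau\hat{\mathfrak K}}{1+\tau s\hat{\mathfrak K}}=\int\frac{d\sigma}{s+\lambda}.\tag{3.2}
$$

This gives (3.1) with $\nu_*=\nu_0r_0$ and $dm=(\gamma_0/\tau+\nu_0\lambda)\,d\sigma$.

From (3.1),

$$
\operatorname{Re}\Phi(i\omega)=\int\frac{\omega^2\,dm}{\omega^2+\lambda^2},\qquad
\operatorname{Im}\Phi(i\omega)=\omega\Big(\nu_*+\int\frac{\lambda\,dm}{\omega^2+\lambda^2}\Big)\ge\omega\Phi'(\omega).\tag{3.3}
$$

In particular $|\Phi(i\omega)|\asymp\Phi(\omega)$. On $(0,\infty)$ the function $\Phi$ is increasing and concave, so $\Phi(1)\le\Phi(\omega)\le\omega\Phi(1)$ for $\omega\ge1$. Under $(\mathcal A3)$, concavity gives, for a fixed large $L$,
$$\omega\Phi'(\omega)\ge\frac{\Phi(L\omega)-\Phi(\omega)}{L-1}\gtrsim\omega^\beta.\qquad\square$$

Suppose $\mathfrak K(t)\asymp t^{\alpha-1}$ near $0$, with $0<\alpha\le1$. Then $\hat{\mathfrak K}(s)\asymp s^{-\alpha}$ for $s\ge1$. If $\tau,\nu_0>0$, as in [23], it follows that $(\mathcal A3)$ holds with $\beta=\alpha$. This gives the following examples, where $0<\alpha<1$ and $\eta>0$.

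| Kernel | $\mathfrak K(t)$ | $\beta$ | Tail |
|---|---|---|---|
| Exponential | $e^{-\eta t}$ | $1$ | exponential |
| Abel | $t^{\alpha-1}/\Gamma(\alpha)$ | $\alpha$ | $p=1-\alpha$ |
| Tempered Abel | $t^{\alpha-1}e^{-\eta t}/\Gamma(\alpha)$ | $\alpha$ | exponential |
| Mittag-Leffler | $t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$ | $\alpha$ | $p=1+\alpha$ |
| Polynomial | $(1+t)^{-p}$ | $1$ | $p$ |

For classical Kelvin–Voigt damping, $\tau=\gamma_0=0$, we have $\beta=1$. The kernel then plays no role and may be taken exponential. For fractional Kelvin–Voigt damping, where $\tau=\nu_0=0$ and $\mathfrak K$ is the Abel kernel, $\beta=1-\alpha$ is the order of the time derivative.

## 4. Proof of Theorem 2.1: Global existence of solutions

**Lemma 4.1.** *The operator $P(s):H_0^1\to H^{-1}$ is an isomorphism for $\operatorname{Re}s>0$. Under $(\mathcal A2)$, this also holds for $\operatorname{Re}s=0$.*

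*Proof.* Since $\operatorname{Re}\Phi(s)\ge0$, the operator $P(s)$ is a compact perturbation of a coercive one. It therefore suffices to prove injectivity. If $P(s)v=f$, then

$$
s^2\|v\|^2+\|\nabla v\|^2+\Phi(s)\|Bv\|^2=\langle f,v\rangle .\tag{4.1}
$$

Multiplying by $\bar s$ and taking real parts gives

$$
\operatorname{Re}s\,\big(|s|^2\|v\|^2+\|\nabla v\|^2\big)+|s|^2\Big(\nu_*+\int\frac{\operatorname{Re}s+\lambda}{|s+\lambda|^2}dm\Big)\|Bv\|^2\le|s|\,|\langle f,v\rangle|.\tag{4.2}
$$

Let $f=0$. If $\operatorname{Re}s>0$, then $v=0$. If $s=i\omega\neq0$, then $Bv=0$, so $\Delta v+\omega^2v=0$ in $\Omega$ and $\nabla v=0$ in $\Omega_1$. Analyticity gives $v=0$. Finally, $P(0)=A$. $\square$

*Proof of Theorem 2.1.* We use the representation by internal variables, as in [9, 11]. Let
$$\mathcal W=L^2(m;(L^2)^d),\qquad \mathcal X=H_0^1\times L^2\times\mathcal W,$$
and define

$$
\mathcal A(u,v,w)=\Big(v,\ -Au-B^*\big(\nu_*Bv+\textstyle\int w\,dm\big),\ Bv-\lambda w\Big).
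$$

The domain consists of those $U=(u,v,w)$ for which $v\in H_0^1$, $Bv-\lambda w\in\mathcal W$, and the middle entry belongs to $L^2$. The first two conditions imply $\int(\|w\|+\lambda\|w\|^2)\,dm<\infty$, so the definition makes sense. Direct computation gives

$$
\operatorname{Re}\langle\mathcal AU,U\rangle=-\nu_*\|Bv\|^2-\int\lambda\|w\|^2dm,\qquad
\operatorname{Im}\langle\mathcal AU,(u,-v,w)\rangle=0.\tag{4.3}
$$

For $\operatorname{Re}s\ge0$, $s\ne0$, the equation $(s-\mathcal A)U=(f_1,f_2,f_3)$ is equivalent to

$$
P(s)v=sf_2-Af_1-sB^*\!\int\frac{f_3\,dm}{s+\lambda},\qquad u=\frac{v+f_1}{s},\qquad w=\frac{Bv+f_3}{s+\lambda}.\tag{4.4}
$$

By Lemma 4.1 and the Lumer–Phillips theorem, $\mathcal A$ generates a contraction semigroup $S(t)$.

Let $(u,v,w)(t)=S(t)(\psi_0,u_1,0)$. Then $v=u_t$, and (4.4) yields

$$
\hat v=P(s)^{-1}(su_1-A\psi_0),\qquad \hat u=P(s)^{-1}\Big(s\psi_0+u_1+\frac{\Phi(s)}{s}B^*B\psi_0\Big).\tag{4.5}
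$$

If $\tau=0$, put $\psi=u$. Otherwise put
$$\psi=\psi_0+r_0(u-\psi_0)+\mathsf r*(u-\psi_0),\qquad \mathsf r(t)=\int\lambda e^{-\lambda t}d\sigma\in L^1(0,\infty).$$
By (3.2), $u=\psi+\tau\mathfrak K*\psi_t$. The Laplace transform of (2.1) is the second formula in (4.5). This proves existence and uniqueness.

For $\tau>0$, (3.2) and (4.4) also show that $\tau B(\mathfrak K*\psi_t)=\int w\,d\sigma$. Define
$$\Pi U=\Big(\nabla u,\ v,\ \sqrt{\gamma_0/\tau}\int w\,d\sigma\Big),$$
omitting the last entry if $\tau=0$. Since $\sigma$ has mass at most one and $(\gamma_0/\tau)\sigma\le m$,

$$
2E[\psi](t)=\|\Pi U(t)\|^2\le\|U(t)\|_{\mathcal X}^2\le 2E[\psi](0).\tag{4.6}
$$

This completes the proof. $\square$

## 5. The resolvent estimate

In this section $h=1/\omega$, $\Phi=\Phi(i\omega)$ and $P_0=-h^2\Delta-1$. The equation $h^2P(i\omega)v=f$ reads

$$
P_0v=f+h\operatorname{div}G,\qquad G=\Phi\,a\,h\nabla v .\tag{5.1}
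$$

We set
$$\mathcal D=\int a|h\nabla v|^2dx,\qquad M=1+|\Phi|h^\kappa .$$
For $\|v\|\le1$, the imaginary and real parts of (4.1) give

$$
\operatorname{Im}\Phi\cdot\mathcal D\le\|f\|,\qquad\|h\nabla v\|^2\le1+\|f\|.\tag{5.2}
$$

Let $z$ be the signed distance to $\Gamma$, positive in $\Omega_1$. Fix a collar $\mathcal U=\{|z|<z_0\}\Subset\Omega$ such that $z$ is smooth near $\overline{\mathcal U}$, and put $\mathbf n=\nabla z$.

Let $\mathcal S$ be the class of smooth symbols $q(x,\xi)$ that are compactly supported in $x\in\mathcal U$ and Schwartz in $\xi$, uniformly with all derivatives. Writing $q(x,\xi)=\int\check q(x,y)e^{iy\cdot\xi}dy$, the standard quantization is

$$
\operatorname{Op}(q)g(x)=\int\check q(x,y)\,g(x+hy)\,dy .
$$

We refer to [27] for the semiclassical calculus.

If $x$ and $x+hy$ lie in $\mathcal U$, then $z_+(x)+h\lesssim(1+|y|)\big(z_+(x+hy)+h\big)$. Minkowski's inequality therefore gives, for $g$ supported in $\mathcal U$,

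$$
\|a^{1/2}\operatorname{Op}(q)g\|\lesssim\|(z_++h)^{\kappa/2}g\|.\tag{5.3}
$$

The right-hand side involves $g$ on the lossless side, where the dissipation gives no information. The next two lemmas remove this defect.

### 5.1. One-sided symbols

**Lemma 5.1.** *Every $q\in\mathcal S$ can be written as $q=q_++(|\xi|^2-1)q_\sharp$ with $q_+,q_\sharp\in\mathcal S$ and*

$$
\check q_+(x,y)=0\quad\text{whenever }y\cdot\mathbf n(x)<3.
$$

*Proof.* Write $\xi=\xi'+\eta\,\mathbf n(x)$ with $\xi'\perp\mathbf n(x)$. Choose $0\le g_0\in C_c^\infty((3,4))$, not identically zero, and set $\Theta(\eta)=\int g_0(r)e^{ir\eta}dr$. For $|\eta|\le3/2$ we have $\operatorname{Re}(e^{-3i\eta}\Theta(\eta))>0$. Hence $q/\Theta$ agrees for $|\eta|\le1$ with a smooth function $b(x,\xi',\eta)$.

By Whitney's theorem [26], a smooth function that is even in $\eta$ is a smooth function of $\eta^2$ and the remaining variables. Thus
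$$b=b_0(x,\xi',\eta^2)+\eta\,b_1(x,\xi',\eta^2)$$
with smooth $b_0,b_1$. We may take them compactly supported in $x\in\mathcal U$.

Let $\chi_0\in C_c^\infty(\mathbb R^d)$ equal $1$ on the unit ball, and define

$$
q_+=\Theta(\eta)\,\chi_0(\xi')\Big(b_0(x,\xi',1-|\xi'|^2)+\eta\,b_1(x,\xi',1-|\xi'|^2)\Big).
$$

Then $q_+\in\mathcal S$ and $q_+=q$ on $|\xi|=1$. Therefore $q_\sharp=(q-q_+)/(|\xi|^2-1)$ belongs to $\mathcal S$. For fixed $x$, the symbol $q_+$ depends on $\eta$ only through the factors $\Theta(\eta)$ and $\eta\Theta(\eta)$. So $\check q_+(x,\cdot)$ is supported in $3\le y\cdot\mathbf n(x)\le4$. $\square$

### 5.2. A weighted estimate at the interface

**Lemma 5.2.** *Let $q\in\mathcal S$ and $\zeta\in C_c^\infty(\mathcal U)$. For small $h$, every solution of (5.1) with $\|v\|\le1$ and $\|f\|\le h$ satisfies*

$$
\|a^{1/2}\,h\nabla\operatorname{Op}(q)(\zeta v)\|\lesssim M\mathcal D^{1/2}+h .
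$$

*Proof.* Fix $j$ and put $g=h\partial_jv$, which is bounded in $L^2$ by (5.2). We have
$$h\partial_j\operatorname{Op}(q)(\zeta v)=\operatorname{Op}(q)(\zeta g)+O_{L^2}(h).$$
Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\vartheta=\zeta\,\chi(z/h)$ and split $\zeta g=\vartheta g+(\zeta-\vartheta)g$.

*Step 1: the part deep inside $\Omega_1$.* The function $(\zeta-\vartheta)g$ is supported in $z\ge h$, where $(z+h)^\kappa\asymp a$. By (5.3), its contribution is $O(\mathcal D^{1/2})$.

*Step 2: the equation for $\vartheta g$.* From (5.1), in the sense of distributions,

$$
P_0(\vartheta g)=\vartheta\,h\partial_j(f+h\operatorname{div}G)-2h\operatorname{div}(g\,h\nabla\vartheta)+g\,h^2\Delta\vartheta .
$$

All functions $(h\partial)^{\mathbf k}\vartheta$ are uniformly bounded and supported in $z\le2h$. For $\mathbf k\ne0$, they are $O(h)$ outside the layer $h\le z\le2h$. Commuting $\vartheta$ with the derivatives, we obtain
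$$P_0(\vartheta g)=\sum_{|\mathbf k|\le2}(h\partial)^{\mathbf k}F_{\mathbf k},$$
where each $F_{\mathbf k}$ is supported in $\mathcal U\cap\{z\le2h\}$ and

$$
\|F_{\mathbf k}\|\lesssim\|G\|_{L^2(0<z<2h)}+\|g\|_{L^2(h<z<2h)}+h\lesssim\big(|\Phi|h^{\kappa/2}+h^{-\kappa/2}\big)\mathcal D^{1/2}+h.\tag{5.4}
$$

The last step uses the upper bound on $a$ for the first term and the lower bound for the second.

*Step 3: division.* By Lemma 5.1,

$$
\operatorname{Op}(q)(\vartheta g)=\operatorname{Op}(q_+)(\vartheta g)+\sum_{|\mathbf k|\le2}\operatorname{Op}\big(q_\sharp\,(i\xi)^{\mathbf k}\big)F_{\mathbf k}.
$$

On the support of $F_{\mathbf k}$ we have $z_++h\le3h$. So (5.3) and (5.4) bound the contribution of the sum by $C(M\mathcal D^{1/2}+h)$.

For the first term, only points $x$ with $z(x)\ge0$ matter, because $a$ vanishes elsewhere. Let $x$ be such a point in the spatial support of $q_+$. Suppose $y\cdot\mathbf n(x)\ge3$ and $|y|\le h^{-1/4}$. For small $h$,

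$$
z(x+hy)\ge z(x)+3h-Ch^2|y|^2>2h,
$$

so $(\vartheta g)(x+hy)=0$. The region $|y|>h^{-1/4}$ contributes $O_{L^2}(h^N)$ for every $N$, since $\check q_+$ decays rapidly. $\square$

### 5.3. Proof of Theorem 2.4(i)

We use the following local form of the propagation theorem for semiclassical measures; see [24, 12, 18, 6].

> Let $\mathcal O\subset\mathbb R^d$ be open, and suppose $\partial\Omega\cap\mathcal O$ has no contact of infinite order with its tangent lines. Let $h\to0$ along a sequence. Let $v\in H_0^1(\Omega)$ satisfy $\|v\|+\|h\nabla v\|=O(1)$ and $\|P_0v\|_{L^2(\Omega\cap\mathcal O)}=o(h)$. Then, over $\mathcal O$, every semiclassical measure of the zero extensions of $v$ is carried by $|\xi|=1$. Its support is invariant under the generalized geodesic flow as long as the geodesic remains in $\mathcal O$.

Suppose that (2.2) fails. By Lemma 4.1, it fails along a sequence $h\to0$. We obtain solutions of (5.1) with

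$$
\|v\|=1,\qquad\|f\|=o\Big(\frac{h\operatorname{Im}\Phi}{|\Phi|M}\Big).
$$

Using (5.2) and $1\lesssim|\Phi|\lesssim1/h$, we find

$$
\|f\|=o(h),\qquad|\Phi|M\mathcal D=o(h),\qquad|\Phi|\mathcal D^{1/2}=o(1).\tag{5.5}
$$

Pass to a subsequence with semiclassical measure $\mu$. Since $h\nabla v$ is bounded and $\Omega$ is bounded, $\mu$ has mass one.

*The attenuating region.* Let $\zeta\in C^\infty(\overline\Omega)$ be real and vanish near $\overline{\Omega_0}$. On its support, $a$ is bounded below. Testing the equation with $\zeta^2v$ gives

$$
\|\zeta v\|^2\lesssim\|f\|+|\Phi|\mathcal D+h|\Phi|\mathcal D^{1/2}\to0.
$$

Hence $\mu$ is supported over $\overline{\Omega_0}$.

*The collar.* Let $q\in C_c^\infty(\mathcal U\times\mathbb R^d)$ be real. Put $Q=\operatorname{Op}(q)\zeta$, where now $\zeta\in C_c^\infty(\mathcal U)$ equals $1$ near the spatial support of $q$. By (5.1), Lemma 5.2 and (5.5),

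$$
|\langle P_0v,Qv\rangle|\lesssim\|f\|+|\Phi|\mathcal D^{1/2}\big(M\mathcal D^{1/2}+h\big)=o(h).
$$

Both $Q^*-Q$ and $h\nabla(Q^*-Q)$ are $O(h)$ on $L^2$. So the same bound holds for $\langle P_0v,Q^*v\rangle$.

It follows first that $\int(|\xi|^2-1)q\,d\mu=0$. Next,

$$
\frac1h\langle[P_0,Q]v,v\rangle=\frac1h\Big(\overline{\langle P_0v,Qv\rangle}-\langle P_0v,Q^*v\rangle\Big)\to0,
$$

which means $\int\xi\cdot\nabla_xq\,d\mu=0$. Thus, over $\mathcal U$, the measure is carried by $|\xi|=1$ and is invariant along straight lines. This includes lines tangent to $\Gamma$.

*The lossless region.* In $\Omega_0$ we have $P_0v=f=o(h)$. So the propagation theorem applies with $\mathcal O=\mathbb R^d\setminus\overline{\Omega_1}$.

The open sets $\mathcal O$ and $\mathcal U$ cover $\overline{\Omega_0}$. A generalized geodesic issued from $\operatorname{supp}\mu$ therefore stays in $\operatorname{supp}\mu$, and hence over $\overline{\Omega_0}$, for all time. This contradicts (GCC) and proves (2.2). The last assertion of Theorem 2.4(i) follows from Lemma 3.1. $\square$

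## 6. Decay of the energy

Throughout this section the hypotheses of Theorem 2.2 hold. We write $R(s)=(s-\mathcal A)^{-1}$ and $\varrho=\max\{\beta-\kappa,0\}\in[0,1]$.

### 6.1. The resolvent of the generator

**Lemma 6.1.** *For real $\omega\neq0$, $\|R(i\omega)\|\lesssim|\omega|^{-1}+|\omega|^{\varrho}$.*

*Proof.* By conjugation we may take $\omega>0$. The resolvent exists by Lemma 4.1 and (4.4). Let $U=(u,v,w)=R(i\omega)F$. The second identity in (4.3) gives
$$\omega\,\big|\|\nabla u\|^2+\|w\|_{\mathcal W}^2-\|v\|^2\big|\le\|F\|\|U\|,$$
and hence

$$
\|U\|\lesssim\|v\|+\omega^{-1}\|F\|.\tag{6.1}
$$

We estimate $v$ from (4.4). By (3.3),

$$
\omega\Big\|\int\frac{f_3\,dm}{i\omega+\lambda}\Big\|\le|\Phi(i\omega)|^{1/2}\|F\|.\tag{6.2}
$$

For $\omega\le1$, the operators $P(i\omega)^{-1}:H^{-1}\to H_0^1$ are uniformly bounded, so $\|v\|\lesssim\|F\|$.

For $\omega\ge1$, Theorem 2.4(i) and the real and imaginary parts of (4.1) yield

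$$
\omega\|P^{-1}f\|+\|\nabla P^{-1}f\|\lesssim\omega^\varrho\|f\|,\qquad\|BP^{-1}f\|^2\lesssim\omega^{\varrho-1-\beta}\|f\|^2,
$$

where $P=P(\pm i\omega)$. By duality,
$$\|P^{-1}\|_{H^{-1}\to L^2}\lesssim\omega^\varrho,\qquad \|P^{-1}B^*\|_{L^2\to L^2}\lesssim\omega^{(\varrho-1-\beta)/2}.$$
Together with (6.2), these give $\|v\|\lesssim\omega^\varrho\|F\|$. Now use (6.1). $\square$

### 6.2. High frequencies

Fix a Schwartz function $\phi$ on $\mathbb R$ whose Fourier transform $\chi$ is supported in $(-1,1)$ and equals $1$ near $0$. For $x\in\mathcal X$, let $U(t)=S(t)x$ for $t\ge0$ and $U(t)=0$ for $t<0$. The next lemma adapts arguments of Borichev–Tomilov [5] and Batty–Chill–Tomilov [4].

**Lemma 6.2.** *Let $V=U-\phi*U$ and $t\ge1$. If $\varrho=0$, then $\|V(t)\|\lesssim t^{-n}\|x\|$ for every $n$. If $\varrho>0$, then $\|V(t)\|\lesssim t^{-1/\varrho}\|x\|_{D(\mathcal A)}$.*

*Proof.* Put $J=R(1)$ and $Y=(I-J)J^\varrho$. We use the moment inequality [10, Theorem II.5.34]:
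$$\|J^{\theta b}y\|\lesssim\|y\|^{1-\theta}\|J^by\|^\theta\qquad(b>0,\ 0\le\theta\le1).$$

For $0<|\omega|\le1$, the operator $R(i\omega)(I-J)=(I-i\omega R(i\omega))J$ is uniformly bounded. For $|\omega|\ge1$, the resolvent identity gives $\|R(i\omega)J\|\lesssim|\omega|^{\varrho-1}$, so $\|R(i\omega)J^\varrho\|\lesssim1$ by the moment inequality. Hence $R(i\omega)Y$ is uniformly bounded.

For $\varepsilon>0$ we have $R(\varepsilon+i\omega)=\big(I-\varepsilon R(\varepsilon+i\omega)\big)R(i\omega)$ and $\|\varepsilon R(\varepsilon+i\omega)\|\le1$. So $R(s)Y$ is bounded on the whole right half-plane.

The Laplace transform of $rS(r)Yx$ is $R(s)Y\,R(s)x$. Contractivity and Plancherel's theorem on the line $\operatorname{Re}s=1/t$ give

$$
t^3\|S(t)Yx\|^2\lesssim\int_0^\infty e^{-2r/t}\|rS(r)Yx\|^2dr\lesssim\int_0^\infty e^{-2r/t}\|S(r)x\|^2dr\lesssim t\|x\|^2 .
$$

Thus $\|S(t)Y^N\|\le\|S(t/N)Y\|^N\lesssim t^{-N}$. Using the moment inequality once more when $\varrho>0$, we get

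$$
\begin{aligned}
\|S(t)(I-J)^N\|&\lesssim t^{-N}&&\text{if }\varrho=0,\\
\|S(t)(I-J)^NJ\|&\lesssim t^{-1/\varrho}&&\text{if }\varrho>0\text{ and }N\varrho\ge1.
\end{aligned}\tag{6.3}
$$

Choose an integer $n\ge1$, with $n\ge1/\varrho$ if $\varrho>0$, and let $N=n+3$. Expanding $I=((I-J)+J)^{2N}$, we can write $x=(I-J)^Nx_1+J^Nx_2$, where $x_1,x_2$ are polynomials in $J$ applied to $x$.

For the first summand, (6.3) gives the required bound for $U$, and hence for $\phi*U$ and $V$.

For the second, the Fourier transform of $V$ is $(1-\chi(\omega))R(i\omega)J^Nx_2$, and

$$
R(i\omega)J^N=\frac{R(i\omega)}{(1-i\omega)^N}-\sum_{j=1}^N\frac{J^{N+1-j}}{(1-i\omega)^j}.
$$

By Lemma 6.1, the $n$-th derivative of this transform is $O\big((1+|\omega|)^{-2}\|x\|\big)$. Hence $\|V(t)\|\lesssim t^{-n}\|x\|$ for this part. $\square$

### 6.3. Low frequencies

**Lemma 6.3.** *For $x=(\psi_0,u_1,0)$ and $t\ge1$, $\|\Pi(\phi*U)(t)\|\lesssim t^{-p}\|x\|$.*

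*Proof.* Let $\mathcal C_p$ denote the class of scalar, vector or operator valued functions $F$ that are smooth on $0<|\omega|\le1$ and satisfy:

- $\|F^{(j)}(\omega)\|\lesssim1+|\omega|^{p-1-j}$ for all $j\ge0$;
- $F^{(j)}$ is continuous at $0$ for $j<p-1$.

By the Leibniz rule, $\mathcal C_{p+1}$ is closed under products and under uniformly bounded inversion, and $\mathcal C_{p+1}\mathcal C_p\subset\mathcal C_p$.

For $\lambda\le1$ we have $m_{\mathfrak K}((0,\lambda])\le e\,\mathfrak K(1/\lambda)\lesssim\lambda^p$. Also
$$|\hat{\mathfrak K}^{(j)}(i\omega)|\le j!\int|i\omega+\lambda|^{-j-1}dm_{\mathfrak K}.$$
Since $p$ is not an integer, it follows that, on $s=i\omega$, $\hat{\mathfrak K}\in\mathcal C_p$ and $s\hat{\mathfrak K}\in\mathcal C_{p+1}$. Consequently $\Phi/s\in\mathcal C_p$ and, by Lemma 4.1, $P^{-1}\in\mathcal C_{p+1}$.

The components of $F(\omega)=\Pi R(i\omega)x$ are $\nabla\hat u$, $\hat v$ and $\sqrt{\tau\gamma_0}\,\hat{\mathfrak K}(1+\tau s\hat{\mathfrak K})^{-1}B\hat v$. By (4.5), $F\in\mathcal C_p$, with constants proportional to $\|x\|$.

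The integrable bound $C(1+|\omega|^{p-1})\|x\|$ holds also at $s=\varepsilon+i\omega$, uniformly for $0<\varepsilon\le1$. Letting $\varepsilon\to0$, we get

$$
\Pi(\phi*U)(t)=\frac1{2\pi}\int e^{i\omega t}\chi(\omega)F(\omega)\,d\omega .
$$

Integrate by parts $j=\lfloor p\rfloor$ times. The region $|\omega|<1/t$ then contributes $O(t^{-j}t^{-(p-j)}\|x\|)$. One further integration by parts gives the same bound on $|\omega|>1/t$. $\square$

### 6.4. Proof of Theorem 2.2

Regular data give $x=(\psi_0,u_1,0)\in D(\mathcal A)$ with $\|x\|_{D(\mathcal A)}^2\lesssim\mathcal N$, because $Bu_1=0$. The algebraic estimates in (i) and (ii) therefore follow from (4.6) and Lemmas 6.2 and 6.3.

Now let $\mathfrak K$ decay exponentially. Then $\Phi$ is holomorphic near $0$, so $m$ has no mass near $0$ by Stieltjes inversion. The equation $-\mathcal AU=F$ is then uniquely solved by

$$
v=-f_1,\qquad w=\frac{Bv+f_3}{\lambda},\qquad Au=f_2-B^*\Big(\nu_*Bv+\int w\,dm\Big).
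$$

So $0$ lies in the resolvent set of $\mathcal A$. If $\kappa\ge\beta$, Lemma 6.1 shows that $R$ is bounded on the whole imaginary axis. By the Gearhart–Prüss theorem [10, Theorem V.1.11], $S(t)$ is exponentially stable, and (4.6) concludes the proof. $\square$

**Remark 6.4.** For the Abel kernel with $\gamma_0>0$, the term $t^{-2p}$, $p=1-\alpha$, is also sharp. By (4.5), $s^\alpha\hat u(s)\to\gamma_0A^{-1}B^*B\psi_0$ as $s\downarrow0$. This excludes $\|\nabla u(t)\|=o(t^{-p})$ unless $\nabla\psi_0=0$ in $\Omega_1$.

## 7. Optimality in every geometry

Assume $\kappa<\beta\le1$ and put $\theta=(1-\kappa)/2$. We use two families of eigenfunctions.

- $\varphi_j$ are real orthonormal Dirichlet eigenfunctions of $\Omega_0$, with $-\Delta\varphi_j=\omega_j^2\varphi_j$. We set $g_j=\partial_{\mathbf n}\varphi_j|_\Gamma$.
- $e_l$ are orthonormal eigenfunctions of $1-\Delta_\Gamma$, with eigenvalues $\mu_l^2$. Thus $\|g\|_{H^r(\Gamma)}^2=\sum_l\mu_l^{2r}|(g,e_l)_\Gamma|^2$.

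**Lemma 7.1.** *For every large $\Lambda$, there is $j$ with $\omega_j\in[\Lambda/2,\Lambda]$ and $\|g_j\|_{H^{-\theta}(\Gamma)}^2\lesssim\Lambda^{1+\kappa}\ell(\Lambda)$.*

*Proof.* If $\varphi$ lies in the span of the $\varphi_j$ with $\omega_j\le\Lambda$, then the trace inequality and elliptic regularity give
$$\|\partial_{\mathbf n}\varphi\|_{L^2(\Gamma)}^2\lesssim\|\varphi\|_{H^1(\Omega_0)}\|\varphi\|_{H^2(\Omega_0)}\lesssim\Lambda^3\|\varphi\|^2.$$
By duality, $\sum_{\omega_j\le\Lambda}|(g_j,e_l)_\Gamma|^2\lesssim\Lambda^3$ for each $l$. Also, Rellich's identity gives $\|g_j\|_{L^2(\Gamma)}\lesssim\omega_j$; see [14].

Use the first bound for $\mu_l\le\Lambda$ and the second for $\mu_l>\Lambda$. With Weyl's law on $\Gamma$ and on $\Omega_0$, this yields

$$
\sum_{\omega_j\le\Lambda}\|g_j\|_{H^{-\theta}(\Gamma)}^2\lesssim\Lambda^3\sum_{\mu_l\le\Lambda}\mu_l^{\kappa-1}+\Lambda^{\kappa-1}\Lambda^{2+d}\lesssim\Lambda^{d+1+\kappa}\ell(\Lambda).
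$$

Here we used that $1-\kappa<d-1$, except when $(d,\kappa)=(2,0)$. The interval $[\Lambda/2,\Lambda]$ contains at least $c\Lambda^d$ of the $\omega_j$, so one of them satisfies the claim. $\square$

**Lemma 7.2.** *Let $\operatorname{Re}s\ge0$, $|s|\ge1$, and $P(s)v=f\in L^2$ with $f=0$ in $\Omega_1$. Then $\|v\|_{H^\theta(\Gamma)}\lesssim\|Bv\|$.*

*Proof.* Since $\kappa<1$, a function $b\in H^1(0,z_0)$ satisfies
$$|b(z)-b(0)|^2\lesssim z^{1-\kappa}\int_0^{z_0}r^\kappa|b'|^2dr.$$
Averaging over $z_0/(2\mu)<z<z_0/\mu$ gives, for $\mu\ge1$,

$$
\mu^{1-\kappa}|b(0)|^2\lesssim\int_0^{z_0}z^\kappa\big(|b'|^2+\mu^2|b|^2\big)dz .
$$

Apply this in normal coordinates to $b=(v(\cdot,z),e_l)_\Gamma$ with $\mu=\mu_l$, and sum over $l$. The first inequality also controls $v$ on $\{0<z<z_0\}$ by $Bv$ and by $v$ on the shell $\Sigma=\{z_0/2<z<z_0\}$. We obtain

$$
\|v\|_{H^\theta(\Gamma)}\lesssim\|Bv\|+\|v\|_{L^2(\Sigma)}.
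$$

In each component of $\Sigma$, fix a test function $\zeta$ with integral one. The equation and $|\Phi(s)|\lesssim|s|$ give
$$|s|^2|(v,\zeta)|\lesssim(1+|\Phi(s)|)\|Bv\|\lesssim|s|\,\|Bv\|.$$
Poincaré's inequality now bounds $\|v\|_{L^2(\Sigma)}$ by $C\|Bv\|$. $\square$

*Proof of Theorems 2.3 and 2.4(ii).* Take $\omega=\omega_j$, $\varphi=\varphi_j$ and $g=g_j$ from Lemma 7.1. Extend $\varphi$ by zero, so that $\varphi\in H_0^1(\Omega)$ and $B\varphi=0$. Put

$$
T=\omega^{\beta-\kappa}/\ell(\omega),\qquad s=\varepsilon+i\omega\ \ (0\le\varepsilon\le1/T),\qquad v=P(s)^{-1}\varphi,\qquad y=(v,\varphi).
$$

For large $\Lambda$ we have $T\ge1$. Testing with $\varphi$ and using Green's formula in $\Omega_0$ gives

$$
1=(s^2+\omega^2)y+\int_\Gamma v\,g\,dS .
$$

By (4.2), (3.3) and Lemma 3.1, $\|Bv\|^2\lesssim\omega^{-\beta}|y|$. Also $|s^2+\omega^2|\le3\omega/T$. Lemmas 7.1 and 7.2 therefore yield

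$$
1\lesssim\frac{\omega|y|}{T}+\Big(\omega^{1+\kappa-\beta}\ell(\omega)|y|\Big)^{1/2}=\frac{\omega|y|}{T}+\Big(\frac{\omega|y|}{T}\Big)^{1/2}.
$$

Hence $\omega|y|\ge c_0T$ for some $c_0>0$. The choice $\varepsilon=0$ proves Theorem 2.4(ii).

Now take $\varepsilon=1/T$ and the regular data $\psi_0=0$, $u_1=\varphi$. Then $E[\psi](0)=1/2$, $\mathcal N\asymp\omega^2$ and $\|u_t\|\le1$. By (4.5), the Laplace transform of $u_t$ at $s$ is $sv$. Therefore

$$
c_0T\le|s||y|\le\int_0^\infty e^{-r/T}\|u_t(r)\|\,dr\le\frac{c_0T}{2}+T\sup_{r\ge c_0T/2}\|u_t(r)\|.
$$

It follows that $\sup_{r\ge c_0T/2}E[\psi](r)\ge c_0^2/8$.

Given a large $t$, choose $\Lambda=C(t\,\ell(t))^{1/(\beta-\kappa)}$, with $C$ so large that $c_0T/2\ge t$. Both inequalities of Theorem 2.3 follow. $\square$

**Remark 7.3.** If $\Omega_0\Subset\Omega$ is a disc, the logarithm can be omitted for $\kappa=0$. Indeed, the lowest eigenfunction with angular index $n$ has frequency $\omega\asymp n$, so $\|g\|_{H^{-1/2}(\Gamma)}^2\lesssim\omega$.

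## 8. Conclusion

With localized attenuation, the decay of nonlocal MGT equations is limited by two separate mechanisms. The tail of the kernel contributes $t^{-2p}$. Reflection at the interface contributes $t^{-2/(\beta-\kappa)}$, and it is present exactly when the coefficient vanishes to an order lower than the order of the attenuation.

Three questions are not settled here. For $d=2$ and $\kappa=0$, our upper and lower bounds differ by a logarithm in general geometries. We have assumed that the interface does not meet $\partial\Omega$. Finally, for $\tau>0$ and $\nu_0=0$, condition $(\mathcal A3)$ fails. Estimate (2.2) remains valid in that case, but we do not claim that it is sharp.
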